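\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}

\title{Optimal pointwise estimates and exponential laws in metastable
mean-field systems via a Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

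\begin{document}
\maketitle

\begin{abstract}
We prove a Harnack inequality, with a constant of arbitrarily small
exponential rate, for spin-flip dynamics of mean-field type, reversible or
not. The class includes Ising models with bounded interaction per site and
$\sum J_{xy}^2=o(N)$. As a consequence, a capacity bound alone makes mean
transition times almost independent of the microscopic starting point. For
the block models of Bianchi, Bovier and Ioffe we obtain, under weaker
hypotheses, the relative error $e^{-CN+o(N)}$ in place of $e^{-CN/2}$, and we
show that neither $C$ nor the term $o(N)$ can be improved. We also prove
exponential laws with error bounds, and apply them to the random field
Curie--Weiss model with any integrable field.
\end{abstract}

\section{Introduction}

\subsection{The problem}

The potential theoretic approach to metastability \cite{BdH} computes the mean
transition time of a reversible chain from a set $A$ to a set $B$ through the
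identity
\begin{equation}\label{eq:basic}
\E_{\nu_{A,B}}\tau_B=\frac1{\capa(A,B)}\sum_\s\mu(\s)h_{A,B}(\s).
\end{equation}
Here $\nu_{A,B}$ is one particular distribution on $A$. In a system of $N$
spins at fixed temperature, $A$ has exponentially many points, and the chain
need not visit a given one before it leaves. To pass from \eqref{eq:basic} to
a prescribed starting point, one needs regularity of microscopic harmonic
functions. The closest earlier results are the following.
\begin{enumerate}
\item[(1)] Bianchi, Bovier and Ioffe \cite{BBI} proved that $\E_\s\tau_B$ is
constant on $A$ up to a relative error $e^{-CN/2}$. They assume that the flip
rates are almost constant on blocks of sites, that each rate depends on the
other spins only through the block magnetizations, and that the chain is
recurrent in $A$, up to probability $e^{-CN}$, from every starting point. They
also proved the exponential law for the random field Curie--Weiss (RFCW) model
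with bounded fields. Their coupling was taken up in \cite{Sl,SS}.
\item[(2)] For random interactions the second assumption fails. On the
Erd\H{o}s--R\'enyi graph, \cite{dHJ} determines mean transition times up to a
polynomial factor. The sharper results of \cite{BMP,BHMPS} concern
$\nu_{A,B}$, and the near constancy of $\E_\s\tau_B$ is left open in
\cite[Remark 2.14]{BHMPS}.
\item[(3)] Rapid mixing within a phase is known for particular models, such
as the Curie--Weiss model \cite{LLP}, and under spectral and drift conditions
\cite{PS}.
\end{enumerate}

In this paper we show that the required regularity follows from approximate
exchangeability of the spins alone. No contraction, recurrence or
reversibility is needed. The regularity takes the form of a Harnack
inequality, Theorem~\ref{thm:harnack}.

Its proof pairs discrepancies of opposite sign, as in the coupling of Levin,
Luczak and Peres \cite{LLP}. The idea of paying a small exponential price for
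the lack of exact symmetry is from \cite{BBI}. We use the pairing as a
bijection between paths, and we let it depend on the whole path through a weak
regularity argument in the style of Frieze and Kannan \cite{FK}. This allows
us to treat models that have no finite set of order parameters.

The next two subsections give the setting and the results.
Section~\ref{sec:models} verifies the hypotheses in examples.
Section~\ref{sec:coupling} proves the Harnack inequality and the pointwise
estimates, and Section~\ref{sec:exp} the exponential laws.
Section~\ref{sec:opt} contains two counterexamples.

\subsection{Setting}

Let $\Lambda=\{1,\dots,N\}$ and $\cS_N=\{-1,1\}^\Lambda$, with Hamming
distance $\dist$. Write $\s^x$ for $\s$ with the spin at $x$ flipped. The
chain $X_t$ has transition probabilities $P(\s,\s^x)=c_x(\s)/N$, where
$0<c_x\le1$, and otherwise stays put. Its invariant law is $\mu$, and
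$\mu(f)=\sum_\s\mu(\s)f(\s)$. Put $\tau_A=\min\{t\ge1:X_t\in A\}$. For
disjoint nonempty sets $A,B$, let
\[
\capa(A,B)=\sum_{\s\in A}\mu(\s)\PP_\s(\tau_B<\tau_A),
\]
and let $h_{A,B}$ equal $1$ on $A$, $0$ on $B$, and
$\PP_\cdot(\tau_A<\tau_B)$ elsewhere. A star refers to the time-reversed
chain.

The first hypothesis is a weak form of ellipticity. Put
$\ell_x=-\log\min_\s c_x(\s)$.
\begin{itemize}
\item[(E)] There are $\kappa>0$ and a function $\omega$, with $\omega(L)\to0$
as $L\to\infty$, such that for all $N$ and $L$,
\[
c_x(\s)\ge\kappa\, c_x(\eta)\quad\text{if }\s_x=\eta_x,
\qquad\qquad
\sum_x\ell_x\one_{\{\ell_x>L\}}\le\omega(L)N .
\]
\end{itemize}
It holds whenever the rates are bounded below, as they are in \cite{BBI}.

Next, let $\cF=\cF_N$ be a family of subsets of $\Lambda$ with
$\log|\cF|=o(N)$. An \emph{$n$-partition} is a partition of $\Lambda$
generated by at most $n$ members of $\cF$. Define
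\[
d_n(\s,\eta)=\max_{\cQ}\frac1N\sum_{Q\in\cQ}
\Bigl|\sum_{x\in Q}(\s_x-\eta_x)\Bigr|\le\frac2N\dist(\s,\eta),
\]
where the maximum is over $n$-partitions. A nonempty set of configurations is
\emph{$n$-small} if its $d_n$-diameter is at most $1/n$. Such sets can be
large: by Hoeffding's inequality, every product measure gives all but an
exponentially small part of its mass to one of them.

A \emph{swap} of $\s$ in a partition $\cQ$ is an involution $\pi$ of $\Lambda$
each of whose pairs joins two opposite spins of $\s$ in one block of $\cQ$.
Put
\[
\Delta(\s,\pi)=\frac1N\sum_x\bigl|c_x(\s)-c_{\pi(x)}(\s\circ\pi)\bigr| .
\]
The mean-field hypothesis says that swaps are approximate symmetries, locally
and on average.
\begin{itemize}
\item[(M$_\eps$)] There is $k$ such that, for large $N$, every $\xi\in\cS_N$
has a $k$-partition $\cQ(\xi)$ with the following property. If $\pi$ is a swap
of $\s$ in $\cQ(\xi)$, and both $\s$ and $\s\circ\pi$ are within
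$d_k$-distance $1/k$ of $\xi$, then $\Delta(\s,\pi)\le\eps$.
\end{itemize}
If this holds for one $k$, it holds for all larger $k$.

Finally we describe the targets. A \emph{slot} of a partition is a level set
of its vector of block magnetizations. Fix an integer $n_0\ge1$. A set $B$ is
\emph{mesoscopic} if it is a union of slots of one $n_0$-partition. For
arbitrary $B$, put
\[
B^+=\{\xi:d_{n_0}(\xi,B)\le1/n_0\},\qquad
B^-=\{\xi:d_{n_0}(\xi,B^c)>1/n_0\}.
\]

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume {\rm(E)} and let $\gamma>0$. There is $\eps>0$, depending only on
$\gamma,n_0,\kappa,\omega$, with the following property. If {\rm(M$_\eps$)}
holds, then there is $n$ such that, for all large $N$ and every $n$-small
set $A$,
\begin{equation}\label{eq:main}
\E_\s\tau_B\ge(1-\alpha)\,\E_\eta\tau_B\qquad\text{for all }\s,\eta\in A
\end{equation}
in each of the following cases:
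\begin{enumerate}
\item[\rm(i)] $B\ne\emptyset$ is mesoscopic and disjoint from $A$, and
$\displaystyle\alpha=e^{\gamma N}\frac{\capa(A,B)}{\mu(A)}$;
\item[\rm(ii)] $B$ is any set with $B^-\ne\emptyset$ and
$A\cap B^+=\emptyset$, and
$\displaystyle\alpha=e^{\gamma N}\frac{\capa(A,B^+)}{\mu(A)}\,
\frac{\mu(h^*_{A,B^-})}{\mu(h^*_{A,B})}$.
\end{enumerate}
\end{theorem}

\begin{remark}
If every path from $A$ to $B$ meets a set $\Sigma\subset A^c$, then
$\capa(A,B)\le\capa(A,\Sigma)=\capa(\Sigma,A)\le\mu(\Sigma)$. So in case (i) a
bottleneck of the invariant measure already gives a pointwise estimate, no
matter how many other wells there are.
\end{remark}

We now specialize to the block models of \cite{BBI}. Let $\cP_j$, $j\ge n_0$,
be nested partitions, $\cP_j$ having at most $j$ blocks. Let $A,B$ be disjoint
nonempty unions of slots of $\cP_{n_0}$, and let $\eps_j\to0$ and $C>0$. Each
condition below refers to the blocks and slots of $\cP_j$, and is meant for
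every $j$ and all large $N$.
\begin{itemize}
\item[(A.1)] $c_x(\s)\le(1+\eps_j)c_y(\eta)$ if $\s,\eta$ lie in one slot,
$x,y$ lie in one block, and $\s_x=\eta_y$.
\item[(A.2)] $c_x(\s)=c_x(\eta)$ if $\s,\eta$ lie in one slot and
$\s_x=\eta_x$.
\item[(L)] $P(\s,S)\le(1+\eps_j)P(\eta,S)$ if $\s,\eta$ lie in one slot and
$S$ is another slot.
\item[(R)] $\PP_\s(\tau_B<\tau_S)\le a_je^{-CN}$ for all $\s\in A$ and all
slots $S\subset A$, with $a_j<\infty$.
\end{itemize}
We have written (A.1) in the form in which it is used in
\cite[Section 3.2]{BBI}. Theorem 1.1 of that paper assumes reversibility,
rates bounded away from $0$ and $1$, (A.1), (A.2) and (R). Approximate
lumpability (L) is mentioned there as a weaker and more natural alternative to
(A.1).

\begin{theorem}\label{thm:block}
Assume {\rm(E)} and {\rm(R)}. Assume also either {\rm(A.1)}, or both
{\rm(A.2)} and {\rm(L)}. Then \eqref{eq:main} holds with
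$\alpha=e^{-CN+o(N)}$, that is,
\begin{equation}\label{eq:block}
\max_{\s,\eta\in A}\Bigl|\frac{\E_\s\tau_B}{\E_\eta\tau_B}-1\Bigr|
\le e^{-CN+o(N)}.
\end{equation}
\end{theorem}

The exponent $C/2$ was not optimized in \cite{BBI}, and the larger gain here
is in the hypotheses. The next result shows that the rate in \eqref{eq:block}
is the best possible, and that (L) alone does not suffice.

\begin{theorem}\label{thm:opt}
Let $N$ run through the multiples of $4$.
\begin{enumerate}
\item[\rm(i)] For every $C>0$ and every sequence $r_N=o(N)$, there is a
reversible dynamics with rates bounded away from $0$ and $1$, satisfying
{\rm(A.1), (A.2)} and {\rm(R)}, for which the left side of \eqref{eq:block} is
at least $e^{-CN+r_N}$ for large $N$.
\item[\rm(ii)] There is a dynamics with rates bounded away from $0$ and $1$,
satisfying {\rm(L)} and, for some $C>0$, {\rm(R)}, for which the left side of
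\eqref{eq:block} tends to infinity.
\end{enumerate}
\end{theorem}

The hypotheses so far allow deep wells other than $A$, so an exponential law
needs more. It suffices that one of the two quantities
\[
\rho=1-\frac{\mu(A)}{\mu(h^*_{A,B})},\qquad
\theta=\frac{\max_{\xi\in\cS_N}\E_\xi\tau_{A\cup B}}
{\max_{\eta\in A}\E_\eta\tau_B}
\]
be small. The first is small when $A$ dominates the sum in \eqref{eq:basic}.
The second is a ratio of time scales, of the kind used in \cite{FMNS} for
recurrence to a single point.

\begin{theorem}\label{thm:exp}
In the situation of Theorem~\ref{thm:main} or Theorem~\ref{thm:block}, let
$\s\in A$ and $D_\s(t)=|\PP_\s(\tau_B>t\,\E_\s\tau_B)-e^{-t}|$. Then, with
absolute implied constants,
\begin{equation}\label{eq:exp}
\int_0^\infty D_\s(t)\,dt=O(\alpha+\rho),\qquad
\sup_{t\ge0}D_\s(t)=O\bigl(\alpha+\theta\log(2+1/\theta)\bigr).
\end{equation}
\end{theorem}

The application to the RFCW model is Theorem~\ref{thm:rfcw} below.

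\section{Mean-field models}\label{sec:models}

\subsection{Block models}

\begin{lemma}\label{lem:block}
Let $\cF$ consist of the unions of blocks of $\cP_j$. Then {\rm(A.1)} implies
{\rm(M$_{\eps_j}$)}, and {\rm(A.2)} together with {\rm(L)} implies
{\rm(M$_{2\eps_j}$)}. The slots of $\cP_j$ are $n$-small for every $n$.
\end{lemma}

\begin{proof}
Take $\cQ(\xi)=\cP_j$. Only the second implication needs an argument. By
(A.2), the fixed points of $\pi$ do not contribute to $\Delta(\s,\pi)$. Fix a
block $Q$ and a sign $s$, let $Q_s=\{x\in Q:\s_x=s\}$, and let $S$ be the slot
reached by flipping a spin in $Q_s$. Let $U$ be the set of $x\in Q_s$ at which
$c_{\pi(x)}(\s\circ\pi)-c_x(\s)$ is positive, and let $\pi'$ keep only the
pairs that meet $U$. By (A.2) and (L), the sum of these differences over $U$
is
\[
N\bigl[P(\s\circ\pi',S)-P(\s,S)\bigr]\le\eps_j|Q_s| .
\]
The negative differences are bounded in the same way. Now sum over $Q$ and
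$s$.
\end{proof}

\subsection{Ising models}

Let $\Phi(a)=(1+e^{2a})^{-1}$ (heat bath) or $\Phi(a)=\min\{1,e^{-2a}\}$
(Metropolis), and let
\begin{equation}\label{eq:ising}
c_x(\s)=\Phi\bigl(\s_x[(J\s)_x+h_x]\bigr).
\end{equation}
The matrix $J$ need not be symmetric. The condition on $\sum J_{xy}^2$ below,
and the covering argument that exploits it, are those of Basak and Mukherjee
\cite{BM}.

\begin{proposition}\label{prop:ising}
Suppose that the row and column sums of $(|J_{xy}|)$ are bounded by a constant
$K_1$, that $\sum_{x,y}J_{xy}^2=o(N)$, and that the empirical distributions of
the $h_x$ are uniformly integrable. Then {\rm(E)} holds, and there is one
family $\cF$ for which {\rm(M$_\eps$)} holds for all $\eps>0$.
\end{proposition}

\begin{proof}
Both $\Phi$ and $\log\Phi$ are $2$-Lipschitz, and the latter fact gives (E).
Choose $a=a_N\to0$ with $\sum J_{xy}^2\le a^3N$. Then $J$ has at most $aN$
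singular values above $a$, and all are at most $K_1$. A ball of radius
$K_1\sqrt N$ in at most $aN$ dimensions is covered by
$(1+2K_1/a)^{aN}=e^{o(N)}$ balls of radius $a\sqrt N$. Hence there is a set
$\mathcal W\subset[-K_1,K_1]^\Lambda$ of size $e^{o(N)}$ that approximates all
vectors $J\s$ and $J^{\mathsf T}\s$ to within $o(N)$ in $\ell^1$.

Let $\cF$ consist of the sets $\{x:w_x\in I\}$, where $I$ is an interval and
$w\in\mathcal W\cup\{h\}$. For $w\in\mathcal W$ we have
$w=\int_0^{K_1}(\one_{\{w>r\}}-\one_{\{w<-r\}})\,dr$, and so
\[
\|J(\s-\xi)\|_1=\max_{\chi\in\cS_N}\langle J^{\mathsf T}\chi,\s-\xi\rangle
\le2K_1N\,d_1(\s,\xi)+o(N).
\]
Given $\xi$, choose $w\in\mathcal W$ close to $J\xi$. Let $\cQ(\xi)$ be a
partition on whose blocks $w$ and $h$ vary by at most $\eps/10$, except for
blocks of total size at most $\eps N/2$ on which $|h|$ is large. Boundedly
many members of $\cF$ suffice for this. For the swaps in (M$_\eps$) we obtain
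$\Delta\le\eps/2+4\eps/10+8K_1/k+o(1)$, which is less than $\eps$ for large
$k$.
\end{proof}

\begin{remark}
The proposition applies to every sequence of regular graphs of degree
$d\to\infty$ with couplings $\beta/d$. It also applies to every matrix with
entries $O(1/N)$, and thus to each realization of the models of \cite{BHMPS}.

A smaller family $\cF$ is often available. Replacing $J$ by $J'$ changes
$\Delta$ by at most $4\|J-J'\|_{\rm op}$. Suppose that $J'$ and $h$ are
blockwise constant for a partition with boundedly many blocks, and that
$\|J-J'\|_{\rm op}\le\eps/4$. Then (M$_\eps$) holds with $\cF$ the unions of
blocks, and the slots are $n$-small. For independent entries of size $O(1/N)$,
the distance of $J$ from its mean is $O(N^{-1/2})$ almost surely. So
Theorem~\ref{thm:main}(i) answers the question of \cite[Remark 2.14]{BHMPS}
when the averaged model has finitely many types of sites and the metastable
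sets are its slots. The dilute Curie--Weiss model is one example. Since $\eps$
need not tend to zero, regular graphs of large fixed degree $d$ with
nontrivial eigenvalues $O(\sqrt d)$ are covered as well.
\end{remark}

\subsection{The random field Curie--Weiss model}

Let the $h_x$ be i.i.d.\ with $\mathbf E|h_1|<\infty$, let
$m_N=N^{-1}\sum_x\s_x$, and let
\[
\mu(\s)\propto\exp\Bigl(\tfrac12\beta Nm_N^2+\beta\sum_xh_x\s_x\Bigr).
\]
We use \eqref{eq:ising} with $J_{xy}=\beta\one_{\{x\ne y\}}/N$ and fields
$\beta h_x$. All statements about this model hold almost surely. In
Proposition~\ref{prop:ising} the set $\mathcal W$ can be taken to consist of
constant vectors, so we let $\cF$ be the family of preimages of intervals
under $x\mapsto h_x$. Then
\begin{equation}\label{eq:dn}
d_n(\s,\eta)\le\frac{2n+1}N\max_{H\in\cF}
\Bigl|\sum_{x\in H}(\s_x-\eta_x)\Bigr| .
\end{equation}

The free energy
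\[
F(m)=\sup_t\{tm-\mathbf E\log\cosh(t+\beta h_1)\}-\tfrac12\beta m^2
\]
is continuous on $[-1,1]$ and analytic inside, and $F'(m)\to\pm\infty$ as
$m\to\pm1$. So it has finitely many critical points. The G\"artner--Ellis
theorem and the log-concavity of the law of a sum of independent spins give,
uniformly over the values $m$ of $m_N$,
\begin{equation}\label{eq:ldp}
\mu(m_N=m)=\exp\bigl(-N[F(m)-\min F]+o(N)\bigr).
\end{equation}

Let $I\subsetneq[-1,1]$ be a relatively open interval, with relative boundary
$\partial I$, and let $B=\{m_N\notin I\}$. Let $m^*\in I$ be a local minimum
of $F$ that is strictly lower than all other local minima in $I$. The barrier
is
\[
\Gamma=\min_{z\in\partial I}\ \max_{m\text{ between }m^*\text{ and }z}F(m)
-F(m^*)>0 .
\]
The metastable set is
\[
A_\delta=\Bigl\{\s:\ \Bigl|\sum_{x\in H}
\bigl(\s_x-\tanh\beta(m^*+h_x)\bigr)\Bigr|\le\delta N
\text{ for all }H\in\cF\Bigr\}.
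\]

\begin{theorem}\label{thm:rfcw}
Almost surely, for every $\gamma\in(0,\Gamma)$ and all small $\delta>0$, there
is $c>0$ such that for large $N$ and all $\s,\eta\in A_\delta$,
\begin{gather*}
\Bigl|\frac{\E_\s\tau_B}{\E_\eta\tau_B}-1\Bigr|\le e^{-(\Gamma-\gamma)N},
\qquad
\E_\s\tau_B=\frac{\mu(A_\delta)}{\capa(A_\delta,B)}\bigl(1+O(e^{-cN})\bigr)
=e^{\Gamma N+o(N)},\\
\sup_{t\ge0}\bigl|\PP_\s(\tau_B>t\,\E_\s\tau_B)-e^{-t}\bigr|\le e^{-cN}.
\end{gather*}
If $m^*$ is the only local minimum in $I$, the last bound holds with
$c=\Gamma-\gamma$.
\end{theorem}

The exponential law of \cite[Theorem 1.2]{BBI} is for bounded fields and has
no rate. Here no $c>\Gamma$ is possible, as one sees from $\tau_B\ge1$ and
$t=1/(2\E_\s\tau_B)$.

We record two equilibrium estimates. Let $\mathbf P$ be the product measure
with means $\tanh\beta(m^*+h_x)$. Then $\mu$ is proportional to
$e^{\beta N(m_N-m^*)^2/2}\,\mathbf P$, and Hoeffding's inequality gives
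$\mathbf P(A_\delta^c)\le2|\cF|e^{-\delta^2N/2}$. Therefore, if $r>0$ and
$\beta r^2\le\delta^2/2$, then for large $N$
\begin{equation}\label{eq:conc}
\mu\bigl(\{|m_N-m^*|\le r\}\setminus A_\delta\bigr)
\le e^{-\delta^2N/5}\mu(A_\delta).
\end{equation}
The equation $F'(m^*)=0$ says that $m^*=\mathbf E\tanh\beta(m^*+h_1)$. Hence
$A_\delta\subset\{|m_N-m^*|\le2\delta\}$ for large $N$. With \eqref{eq:ldp}
and \eqref{eq:conc} this gives, for small $\delta$,
\begin{equation}\label{eq:mass}
\mu(A_\delta)=\exp\bigl(-N[F(m^*)-\min F]+o(N)\bigr).
\end{equation}

\section{Construction of the coupling and the Harnack inequality}
\label{sec:coupling}

We assume (E) from now on. The phrase \emph{for $\eps$ small and $n$ large}
stands for the quantifiers of Theorem~\ref{thm:main}. Thus $\eps$ depends only
on $n_0,\kappa,\omega$ and the constants in the statement, (M$_\eps$) is
assumed, $n$ may also depend on $k$, and $N$ is large.

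\subsection{The inequality}

Write $B\Subset B'$ if $B^+\subset B'$, or if $B=B'$ is mesoscopic (possibly
empty).

\begin{theorem}\label{thm:harnack}
Let $\gamma,\delta_0,K>0$. For $\eps$ small and $n$ large the following holds.
Let $d_n(\s,\eta)\le1/n$, and let $1\le v_1\le v_2\le e^{KN}$ be functions on
$\cS_N$ such that $|Pv_i-v_i|\le v_i/N$ outside $B_i$, for $i=1,2$. Suppose
that either
\begin{enumerate}
\item[\rm(a)] $B_2\Subset B_1$, $v_1=1$ on $B_1$, and
$\dist(\s,B_2)\ge\delta_0N$; or
\item[\rm(b)] $B_1\Subset B_2$ and $v_2=\max v_2$ on $B_2$.
\end{enumerate}
Then $v_1(\eta)\le e^{\gamma N}v_2(\s)$.
\end{theorem}

For $v_1=v_2$ this is a Harnack inequality in the usual sense. The version
with two functions is needed only for Theorem~\ref{thm:main}(ii). We begin
with a crude estimate. Put $b=2^{n_0}$.

\begin{lemma}\label{lem:short}
For $\gamma>0$ there is $\delta_1>0$ such that, if
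$d=\dist(\xi,\xi')\le\delta_1N$, then any family of at least $d!/(2b)^d$
shortest paths from $\xi$ to $\xi'$ has probability at least $e^{-\gamma N}$.
Moreover, there is $K_0$ such that $\PP_\xi(\tau_B\le N)\ge e^{-K_0N}$ and
$\E_\xi\tau_B\le e^{K_0N}$ whenever $\xi\notin B\ne\emptyset$.
\end{lemma}

\begin{proof}
By (E), each shortest path has probability at least
$N^{-d}e^{-Ld-\omega(L)N}$. As $d!\ge(d/e)^d$, the family has probability at
least $\exp(-d\log(2ebN/d)-Ld-\omega(L)N)$. Choose first $L$ large and then
$\delta_1$ small. For $d\le N$ the same bound is $e^{-O(N)}$, which gives the
second assertion.
\end{proof}

\subsection{Random matchings}

Fix $\eta\in\cS_N$ and sets $D_\pm\subset\{x:\eta_x=\pm1\}$. Given a partition
$\cR$, choose independently in each block $R$ a uniform matching of maximal
size between $R\cap D_+$ and $R\cap D_-$. This defines a random swap $\pi$ of
$\eta$, whose law we call $\mathbf Q_\cR$. For $V\subset\Lambda$, let $\pi_V$
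keep only the pairs of $\pi$ that are contained in $V$.

\begin{lemma}\label{lem:match}
Fix $j,k\ge1$ and $\zeta>0$, and let $N$ be large. For any sets
$V_1,\dots,V_j$ and any partition $\cR_0$, one can refine $\cR_0$ by at most
$128jk/\zeta^2$ members of $\cF$ to a partition $\cR$ such that
\[
\mathbf Q_\cR\bigl(d_k(\eta,\eta\circ\pi_{V_i})\le\zeta
\text{ for all }i\bigr)\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $E_\cR$ denote averaging over the blocks of $\cR$. Norms refer to the
uniform probability on $\Lambda$. Start with $\cR=\cR_0$, and let $f$ range
over the $2j$ functions $\one_{V_i\cap D_\pm}$. As long as
$\|E_{\cR\vee\cQ}f-E_\cR f\|_2>\zeta/8$ for some $f$ and some $k$-partition
$\cQ$, replace $\cR$ by $\cR\vee\cQ$. Each step raises
$\sum_f\|E_\cR f\|_2^2\le2j$ by at least $\zeta^2/64$, so there are at most
$128j/\zeta^2$ steps.

Fix $V=V_i$ and put $f_\pm=\one_{V\cap D_\pm}$. The quantity
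$Nd_k(\eta,\eta\circ\pi_V)$ is the maximum of
\[
Z_\psi=2\sum_{x,y}f_+(x)f_-(y)(\psi_x-\psi_y)\one_{\{\pi(x)=y\}}
\]
over the $\pm1$-valued functions $\psi$ that are constant on the blocks of
some $k$-partition $\cQ$. There are $e^{o(N)}$ such functions. Put
$n_R^\pm=\sum_Rf_\pm$ and $r_R=\max\{|R\cap D_+|,|R\cap D_-|,1\}$. The mean of
$Z_\psi$ is
\[
2\sum_{R\in\cR}\Bigl(\frac{n_R^-}{r_R}\sum_R\psi f_+
-\frac{n_R^+}{r_R}\sum_R\psi f_-\Bigr).
\]
This expression is unchanged if $f_\pm$ is replaced by $E_{\cR\vee\cQ}f_\pm$,
and it vanishes if $f_\pm$ is replaced by $E_\cR f_\pm$. Since
$n_R^\pm\le r_R$, its modulus is at most $\zeta N/2$.

Reveal the partners of the sites on the smaller side of each block one at a
time. Exchanging two potential partners alters at most two pairs, and so
changes $Z_\psi$ by at most $16$. Azuma's inequality gives
$\mathbf Q_\cR(Z_\psi>\zeta N)\le e^{-\zeta^2N/2048}$. A union bound over $i$
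and $\psi$ completes the proof.
\end{proof}

\subsection{Reflection of paths and proof of Theorem~\ref{thm:harnack}}

It suffices to prove the bound with $4\gamma$ in place of $\gamma$, for
$\gamma\le1$. Replacing $P$ by $(1+P)/2$ preserves the hypotheses, after a
change of $\omega$. So we assume that all holding probabilities are at least
$1/2$.

Put $B_0=B_2$ in case (a) and $B_0=\emptyset$ in case (b). In both cases
$Pv_2\le(1+1/N)v_2$ outside $B_0$. Hence, if a family of paths as in
Lemma~\ref{lem:short} avoids $B_0$, then
\begin{equation}\label{eq:short}
v_2(\xi')\le e^{1+\gamma N}v_2(\xi).
\end{equation}
If $B_1=B_2$ is mesoscopic, let $\cP$ be an $n_0$-partition that defines it.
Otherwise let $\cP=\{\Lambda\}$. The proof has five steps.

\medskip\noindent\textsc{Step 1. Good sites.}
Take $\delta_1\le\min\{1,\delta_0\}$ from Lemma~\ref{lem:short} and put
$\delta=\delta_1/(8b)$. Choose $L$ such that $e^{-L}\le\min\{\kappa,1/2\}$ and
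at most $\delta N$ sites have $\ell_x>L$. Call $x$ \emph{good} if
$\ell_x\le L$ and its block in $\cP$ contains at least $\delta N$ sites with
this property. The set $Z$ of the other sites has
$|Z|\le(b+1)\delta N\le\delta_1N/4$.

Let $D_\pm$ be the set of good $x$ with $\eta_x=\pm1=-\s_x$. Call $\pi$
\emph{admissible} if it is in the support of $\mathbf Q_\cR$ for some
$n$-partition $\cR$ that refines $\cP$. For such $\pi$, and $n>1/\delta_1$,
\[
\dist(\s,\eta\circ\pi)
\le|Z|+\sum_{R\in\cR}\bigl||R\cap D_+|-|R\cap D_-|\bigr|
\le2|Z|+\frac N{2n}<\delta_1N .
\]
All shortest paths from $\s$ to $\eta\circ\pi$ therefore avoid $B_0$, and
\eqref{eq:short} gives
\begin{equation}\label{eq:start}
v_2(\eta\circ\pi)\le e^{1+\gamma N}v_2(\s).
\end{equation}

\medskip\noindent\textsc{Step 2. A stopping time.}
Start $X$ at $\eta$. Let $V(s)$ be the set of good sites that have not been
flipped by time $s$, and define
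\[
W(s)=V(s)\cup\{x\text{ good}:X_s^x\in B_1\},\qquad
\tau=\min\{s\ge0:X_s\in B_1\text{ or }|W(s)|<\delta N\}.
\]
Before $\tau$, each step flips a site of $W(s)$ with conditional probability
at least $\delta e^{-L}$. Such a flip either enters $B_1$ or shrinks $V(s)$.
So on $\{\tau>T\}$ the number $\mathcal N$ of these flips up to time $T$ is at
most $N$, and
\[
\PP_\eta(\tau>T)\le2^N\,\E_\eta[2^{-\mathcal N};\tau>T]
\le2^N(1-\delta e^{-L}/2)^T .
\]
Fix an integer $t$, independent of $N$, such that this is at most $e^{-KN}$
for $T=tN$. The process $(1-1/N)^{-s}v_1(X_s)$ is a submartingale up to time
$\tau$, whence
\begin{equation}\label{eq:sub}
v_1(\eta)\le4^t\bigl(1+\E_\eta[v_1(X_\tau);\tau\le T]\bigr).
\end{equation}

\medskip\noindent\textsc{Step 3. The reflected path.}
Fix an admissible $\pi$. Put $\pi_s=\pi_{V(s)}$, which is a swap of $X_s$, and
let
\[
Y_s=X_s\circ\pi_s,\qquad \Delta_s=\Delta(X_s,\pi_s).
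\]
At the moment when a pair is dropped from $\pi_s$, its two spins are equal.
Hence $Y_{s+1}=X_{s+1}\circ\pi_s$. Thus $Y$ starts at $\eta\circ\pi$, holds
when $X$ holds, and flips $\pi_s(x)$ when $X$ flips $x$. Inductively,
$Y_0,\dots,Y_s$ determine $X_0,\dots,X_s$. Also, $X_s$ and $Y_s$ always lie in
the same slot of $\cP$.

Let $k\ge n_0$ be as in (M$_\eps$), where $\eps$ is fixed in Step 4
independently of $k$. Define
\[
\cG_\pi=\{\tau\le T\}\cap
\{\Delta_s\le\eps\text{ and }d_k(X_s,Y_s)\le1/k\text{ for all }s\le\tau\}.
\]
On $\cG_\pi$, for $s\le\tau$, the relation $\Subset$ has the following effect.
In case (a), $Y_s\in B_2$ implies $X_s\in B_1$. In case (b), $X_s\in B_1$
implies $Y_s\in B_2$. In particular $Y_s\notin B_0$ for $s<\tau$. We claim
that
\begin{equation}\label{eq:end}
v_1(X_\tau)\le e^{1+\gamma N}v_2(Y_\tau)\qquad\text{on }\cG_\pi .
\end{equation}

If $X_\tau\in B_1$, then either $v_1(X_\tau)=1$ or $v_2(Y_\tau)=\max v_2$, and
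the claim is clear. Otherwise $|W(\tau)|<\delta N$, and $X_\tau,Y_\tau$ differ
at $d<\delta N$ sites, all of them good. As $v_1\le v_2$, it suffices to
justify \eqref{eq:short} with $\xi=Y_\tau$ and $\xi'=X_\tau$. If
$B_0=\emptyset$ or $B_0^+\subset B_1$, all shortest paths avoid $B_0$, because
$2\delta\le1/n_0$.

There remains the case where $B_0=B_1$ is mesoscopic. A block of $\cP$ that
contains a discrepancy has at least $\delta N$ good sites, and one of them is
outside $W(\tau)$. So in this block at least one of the two directions of
flipping does not lead into $B_1$. The $i$th block has the same number $l_i$
of discrepancies of each sign. Remove them block by block, alternating the two
directions and beginning with a permitted one. These paths avoid $B_1$, and
there are $\prod_i(l_i!)^2\ge d!/(2b)^d$ of them. This proves \eqref{eq:end}.

\medskip\noindent\textsc{Step 4. The cost of reflection.}
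Let $\lambda_s=P(X_s,X_{s+1})/P(Y_s,Y_{s+1})$. Given the past, put
$p(\xi)=P(X_s,\xi)$ and $p'(\xi)=P(Y_s,\xi\circ\pi_s)$. These are probability
vectors with $\sum(p-p')^+\le\Delta_s$. Moreover $p\le e^Lp'$. Indeed, the
ratio is at most $2$ for holding, at most $1/\kappa$ for a flip at a fixed
point of $\pi_s$, and at most $e^L$ for a flip at a paired site. With
$a=(K+1)/\gamma\ge1$, it follows that
\[
\E_\eta[\lambda_s^a\mid X_0,\dots,X_s]
\le1+a\sum(p/p')^a(p-p')^+\le1+ae^{aL}\Delta_s .
\]
Now fix $\eps=(ae^{aL}t)^{-1}$. Let $\mathcal L$ be the product of the
$\lambda_s$ over those $s<\tau\wedge T$ for which $\Delta_s\le\eps$. Then
$\E_\eta\mathcal L^a\le e^N$, and so
$\PP_\eta(\mathcal L>e^{\gamma N})\le e^{-KN}$.

On $\cG_\pi\cap\{\mathcal L\le e^{\gamma N}\}$, the path $(X_0,\dots,X_\tau)$
is at most $e^{\gamma N}$ times as likely as $(Y_0,\dots,Y_\tau)$ is for the
chain started at $\eta\circ\pi$. These reflected paths are distinct, and none
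extends another. They have length at most $T$ and avoid $B_0$ before their
endpoints. By optional stopping, the sum of their probabilities weighted by
$v_2(Y_\tau)$ is at most $e^tv_2(\eta\circ\pi)$. With \eqref{eq:end} and
\eqref{eq:start} we get
\begin{equation}\label{eq:onepi}
\E_\eta[v_1(X_\tau);\cG_\pi]
\le1+e^{t+1+2\gamma N}v_2(\eta\circ\pi)\le e^{t+3+3\gamma N}v_2(\s).
\end{equation}

\medskip\noindent\textsc{Step 5. Every path has good matchings.}
Fix a path $(X_0,\dots,X_T)$. Let $s_i$ be the multiples of
$\lfloor N/(8k)\rfloor$ in $[0,T]$; there are at most $10kt$ of them. Apply
Lemma~\ref{lem:match} with
\[
V_i=V(s_i),\qquad \zeta=\frac1{4k},\qquad
\cR_0=\cP\vee\bigvee_i\cQ(X_{s_i}).
\]
The resulting $\cR$ is an $n$-partition, provided $n$ is large in terms of
$n_0,k,t$. Since $X_s-Y_s=\eta-\eta\circ\pi_{V(s)}$, with
$\mathbf Q_\cR$-probability at least $1/2$ we have
$d_k(X_{s_i},Y_{s_i})\le1/(4k)$ for all $i$.

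Suppose this happens, and let $s_i\le s<s_{i+1}$. Between times $s_i$ and $s$,
each path moves by at most $1/(4k)$ in $d_k$. So $X_s$, $Y_s$ and $X_{s_i}$
are within $1/k$ of one another. As $\pi_s$ is a swap of $X_s$ in
$\cQ(X_{s_i})$, hypothesis (M$_\eps$) gives $\Delta_s\le\eps$. We conclude
that, for every path,
\[
\one_{\{\tau\le T\}}\le2\sum_\cR\mathbf Q_\cR(\pi:X\in\cG_\pi),
\]
where the sum is over all $n$-partitions that refine $\cP$. There are at most
$(|\cF|+1)^n=e^{o(N)}$ of them. Inserting this in \eqref{eq:sub} and using
\eqref{eq:onepi} yields $v_1(\eta)\le e^{4\gamma N}v_2(\s)$ for large $N$.
\qed

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:block}}

For $\phi:\cS_N\to[0,1]$, let $G\phi(\xi)=\E_\xi\sum_{t<\tau_B}\phi(X_t)$
outside $B$, and $G\phi=0$ on $B$. Then $(1-P)G\phi=\phi$ outside $B$. Pairing
this equation with $h^*_{A,B}$ in $\ell^2(\mu)$ gives
\[
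\sum_{\s\in A}\mu(\s)\PP^*_\s(\tau_B<\tau_A)\,G\phi(\s)=\mu(h^*_{A,B}\phi).
\]
For $\phi=\one_A\,\PP_\cdot(\tau_B<\tau_A)$ we have $G\phi=h_{A,B}$, so the
weights on the left sum to $\capa(A,B)$. This is the nonreversible form of
\eqref{eq:basic} (see also \cite{GL}): for a probability measure $\nu$ on $A$,
\begin{equation}\label{eq:green}
\nu(G\phi)=\frac{\mu(h^*_{A,B}\phi)}{\capa(A,B)} .
\end{equation}

We treat both cases of Theorem~\ref{thm:main} together. Put
$(\underline B,\overline B)=(B,B)$ in case (i) and
$(\underline B,\overline B)=(B^-,B^+)$ in case (ii), so that
$\underline B\Subset B\Subset\overline B$. Write
$q=\capa(A,\overline B)/\mu(A)$.

\begin{lemma}\label{lem:reg}
Let $\gamma,\delta_0>0$. For $\eps$ small and $n$ large, the following hold
for every $n$-small set $A$ disjoint from $\overline B$.
\begin{enumerate}
\item[\rm(i)] For $\s\in A$, both $\PP_\s(\tau_B<\tau_A)$ and
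$\PP_\s(\tau_B\le N)$ are at most $e^{\gamma N}q$.
\item[\rm(ii)] If $\dist(A,B)\ge\delta_0N$ and $0\le\phi\le1$, then
\begin{equation}\label{eq:osc}
\osc_AG\phi\le e^{\gamma N}\Bigl(1+
\frac{\mu(h^*_{A,\underline B}\,\phi)}{\mu(A)}+q\max_AG\phi\Bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:harnack} three times, with $K=K_0+1$ and with
$\gamma'=\gamma/3$ in place of $\gamma$. Let $z=N/(N+1)$, and let
$\mathcal N_t$ count the visits to $A$ at times $0,\dots,t-1$. Recall that if
the chain starts from $\mu_A=\mu(\cdot\mid A)$, then every excursion from $A$
starts from $\mu_A$.

Let $\varphi_B=\E_\cdot z^{\mathcal N_{\tau_B}}$ outside $B$, and
$\varphi_B=1$ on $B$. Outside $B$ we have
$P\varphi_B-\varphi_B=\one_A\varphi_B/N$. By Lemma~\ref{lem:short},
$e^{-KN}\le\varphi_B\le\varphi_{\overline B}\le1$. So case (b) applies to
$e^{KN}\varphi_B$ and $e^{KN}\varphi_{\overline B}$. Under $\PP_{\mu_A}$ each
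excursion visits $\overline B$ with probability $q$, and therefore
\[
\max_A\varphi_B\le e^{\gamma'N}\mu_A(\varphi_{\overline B})
\le e^{\gamma'N}q\sum_{j\ge1}z^j=Ne^{\gamma'N}q .
\]
Both probabilities in (i) are at most $e\,\varphi_B(\s)$. This proves (i),
even with the bound $eNe^{\gamma'N}q$.

Next, let $g_B(\s)=\E_\s\sum_{t<\tau_{A\cup B}}\phi(X_t)$ for $\s\in A$. Time
reversal gives $\mu_A(g_B)=\mu(h^*_{A,B}\phi)/\mu(A)$. Let
$f_B=\E_\cdot\sum_{t<\tau_B}\phi(X_t)z^{\mathcal N_t}$ outside $B$, and
$f_B=0$ on $B$. Then $f_B=\phi+z^{\one_A}Pf_B$ outside $B$. So case (a)
applies to $1+f_B/(2N)$ and $1+f_{\underline B}/(2N)$. On $A$ we have
$f_B\ge zg_B$, and summing over excursions gives
$\mu_A(f_{\underline B})\le(N+1)\mu_A(g_{\underline B})$. Hence
\begin{equation}\label{eq:g}
\max_Ag_B\le4Ne^{\gamma'N}
\Bigl(1+\frac{\mu(h^*_{A,\underline B}\,\phi)}{\mu(A)}\Bigr).
\end{equation}

Finally, let $u=G\phi$. Put $\tilde u=u$ on $A$ and
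$\tilde u=\E_\cdot u(X_{\tau_A})$ elsewhere, so that $\tilde u$ is harmonic
outside $A$. On $A$ we have $u=g_B+\E_\cdot[u(X_{\tau_A});\tau_A<\tau_B]$.
Thus, everywhere,
\[
|P\tilde u-\tilde u|\le
D:=1+\max_Ag_B+\max_A\PP_\cdot(\tau_B<\tau_A)\,\max_Au .
\]
Apply the theorem with $B_1=B_2=\emptyset$ to
$v_1=v_2=1+(\tilde u-\min_Au)/(ND)$. It gives $\osc_Au\le Ne^{\gamma'N}D$.
Combined with the first two estimates, this is \eqref{eq:osc}.
\end{proof}

In the situation of either theorem we now prove the stronger statement
\begin{equation}\label{eq:strong}
\min_AG\phi\ge(1-\alpha)\max_AG\phi,\qquad\max_AG\phi\ge1/\alpha,
\qquad\text{for }\phi\in\{1,\one_A\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemmas~\ref{lem:short} and \ref{lem:reg} with $\gamma/2$, and take
$\delta_0=\delta_1\le1$. If $\dist(A,B)<\delta_1N$, then
$\PP_\s(\tau_B\le N)\ge e^{-\gamma N/2}$ for some $\s\in A$. In this case
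Lemma~\ref{lem:reg}(i) gives $\alpha\ge e^{\gamma N}q\ge1$, and
\eqref{eq:strong} is trivial.

Otherwise \eqref{eq:osc} holds. Let $\one_A\le\phi\le1$ and put
$R_\phi=\mu(h^*_{A,\underline B}\,\phi)/\mu(h^*_{A,B}\phi)\ge1$. By
\eqref{eq:green},
\[
q\max_AG\phi\ge\mu(h^*_{A,B}\phi)/\mu(A)\ge1 .
\]
So each of the three terms in the bracket in \eqref{eq:osc} is at most
$qR_\phi\max_AG\phi$. Since $R_{\one_A}=1$ and $\alpha=e^{\gamma N}qR_1$, we
obtain \eqref{eq:strong}. In case (i) we have $R_\phi=1$ for all $\phi$, so
that \eqref{eq:strong} then holds whenever $\one_A\le\phi\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Given $\gamma\in(0,C)$, take $\eps$ from Theorem~\ref{thm:main}, choose $j$
with $2\eps_j\le\eps$, and use Lemma~\ref{lem:block}. Let $\s,\eta\in A$, and
let $S$ be the slot of $\eta$ in $\cP_j$. By (R),
$\capa(S,B)/\mu(S)\le a_je^{-CN}$. For $\phi\in\{1,\one_A\}$, the strong
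Markov property and the last sentence of the preceding proof, applied to $S$,
give
\[
G\phi(\s)\ge(1-a_je^{-CN})\min_SG\phi
\ge\bigl(1-2a_je^{-(C-\gamma)N}\bigr)G\phi(\eta).
\]
Also $\max_AG\phi\ge e^{CN}/a_j$ by \eqref{eq:green}. As $\gamma$ is
arbitrary, \eqref{eq:strong} holds with $\alpha=e^{-CN+o(N)}$.
\end{proof}

\section{Residual times and the exponential distribution}\label{sec:exp}

\subsection{Proof of Theorem~\ref{thm:exp}}

The proof rests on the classical fact that a lifetime with almost constant
mean residual life is almost exponential. In each estimate we may assume that
the expression inside $O(\cdot)$ is small. Put $T=\E_\s\tau_B$ and
$T^+=\max_AG1$, so that $(1-\alpha)T^+\le T\le T^+$.

\medskip\noindent\textsc{Step 1. The first estimate.}
As in \cite{BL}, we first count only the time $\tau'$ spent in $A$ before
$\tau_B$. Let $T'=\max_AG\one_A$ and $b_j=\E_\s(\tau'-j)^+$. By
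\eqref{eq:strong} and the Markov property at the $(j+1)$st visit to $A$,
\[
(1-\alpha)T'\,\PP_\s(\tau'>j)\le b_j\le T'\,\PP_\s(\tau'>j).
\]
Since $b_{j+1}=b_j-\PP_\s(\tau'>j)$, it follows that $b_j\le T'e^{-j/T'}$. As
$1/\alpha\le T'\le T^+$, we obtain for all real $s\ge0$
\[
\PP_\s(\tau'>s)\le f(s):=(1-\alpha)^{-1}e^{\alpha}e^{-s/T^+}.
\]
Both $\PP_\s(\tau_B>s)$ and $f(s)$ dominate $\PP_\s(\tau'>s)$, and
$f(s)\ge e^{-s/T}$. Therefore
\[
\int_0^\infty\bigl|\PP_\s(\tau_B>s)-e^{-s/T}\bigr|\,ds
\le2\Bigl(\int_0^\infty f(s)\,ds-\E_\s\tau'\Bigr).
\]
By \eqref{eq:strong} and \eqref{eq:green},
\[
\E_\s\tau'\ge(1-\alpha)\nu(G\one_A)=(1-\alpha)(1-\rho)\nu(G1)
\ge(1-\alpha)^2(1-\rho)T^+ .
\]
Dividing by $T$ gives the first estimate in \eqref{eq:exp}.

\medskip\noindent\textsc{Step 2. The second estimate.}
Put $T^*=(1+\theta)T^+$, so that $G1\le T^*$ everywhere. Now let
$b_j=\E_\s(\tau_B-j)^+$. Then $b_j\le T^*\,\PP_\s(\tau_B>j)$, and as before
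$b_j\le Te^{-j/T^*}$. After a visit to $A$, the remaining time has mean at
least $(1-\alpha)T$. Hence $A$ is visited during $[j,\tau_B)$ with probability
at most $(1-\alpha)^{-1}e^{-j/T^*}$.

By Markov's inequality, from any point the chain avoids $A\cup B$ for
$r=\lceil2\theta T^+\rceil\lceil\log_2(1/\theta)\rceil$ steps with probability
at most $\theta$. So for all real $s\ge0$,
\[
\PP_\s(\tau_B>s)\le(1-\alpha)^{-1}e^{(r+1-s)/T^*}
+\theta\,\PP_\s(\tau_B>s-r-1)=:e^{-s/T}+R(s).
\]
Put $\alpha'=\alpha+\theta\log(1/\theta)$. As $\theta T^+\ge1$, we have
$r+1=O(\alpha'T)$. Thus $0\le R\le O(\alpha')$ and
$\int_0^\infty R=O(\alpha'T)$. This gives the upper bound on the tail. The
lower bound follows from
\[
T^*\,\PP_\s(\tau_B>s)\ge b_{\lfloor s\rfloor}
\ge T-\int_0^s\PP_\s(\tau_B>s')\,ds'\ge Te^{-s/T}-\int_0^\infty R .
\]
This completes the proof. \qed

\subsection{Occupation times}

The next lemma allows $\rho$ and $\theta$ to be bounded in terms of $\mu$
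alone.

\begin{lemma}\label{lem:chain}
Let $\gamma>0$. For $\eps$ small and $n$ large the following holds. Let $B$ be
mesoscopic, and let $S_0,\dots,S_r$ be $n$-small sets such that
$S_{i-1}\cap S_i\ne\emptyset$ for all $i$ and $S_r\cap B\ne\emptyset$. Then
\[
\max G\one_{S_0}\le e^{\gamma N}\sum_{i=0}^r
\Bigl(1+\frac{\mu(S_0)}{\mu(S_i)}\Bigr).
\]
\end{lemma}

\begin{proof}
We use the earlier results with $\gamma'=\gamma/4$ and $\delta_0=\delta_1/2$.
The function $f=G\one_{S_0}$ attains its maximum on $S_0$. Let $l$ be the
first index with $\dist(S_l,B)<\delta_0N$. For $i<l$,
Theorem~\ref{thm:harnack}(a) applied to $1+f/N$, together with
\eqref{eq:green}, gives
\[
\max_{S_i}f\le e^{\gamma'N}\bigl(N+\mu(S_0)/\capa(S_i,B)\bigr).
\]
By \eqref{eq:osc} it follows that
$\osc_{S_i}f\le2Ne^{2\gamma'N}(1+\mu(S_0)/\mu(S_i))$.

Since $B$ is mesoscopic,
$|\dist(\xi,B)-\dist(\xi',B)|\le Nd_{n_0}(\xi,\xi')/2$. So for $n$ large every
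$\xi\in S_l$ is within $\delta_1N$ of $B$, and Lemma~\ref{lem:short} gives
$f(\xi)\le N+(1-e^{-\gamma'N})\max f$. On the other hand,
$\max f\le\max_{S_l}f+\sum_{i<l}\osc_{S_i}f$. Hence
$e^{-\gamma'N}\max f\le N+\sum_{i<l}\osc_{S_i}f$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:level}
In the RFCW model, let $B'$ be mesoscopic for some fixed $n_0$. Let $m,m'$ be
values of $m_N$ with $\mu(B'\mid m_N=m')\ge1-e^{-\sqrt N}$, and let
$\widehat F$ be the maximum of $F$ between $m$ and $m'$. Then the mean time
spent in $\{m_N=m\}$ before $\tau_{B'}$ is at most
$\exp(N[\widehat F-F(m)]+o(N))$, uniformly in $m$, $m'$ and the starting
point.
\end{lemma}

\begin{proof}
For $\zeta>0$, choose at most $1+1/\zeta$ sublevel sets of $h$ such that every
sublevel set differs from one of them in at most $\zeta N$ sites. Let
$\cP^\zeta$ be the partition they generate. On a slot of $\cP^\zeta$, each sum
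$\sum_{x\in H}\s_x$ with $H\in\cF$ varies by at most $4\zeta N$. Given
$\gamma$, take $n$ from Lemma~\ref{lem:chain}. By \eqref{eq:dn}, for small
$\zeta$ the union of two slots at distance at most $2$ is $n$-small. The
number of slots is polynomial in $N$.

At a given level of $m_N$, the mass of a slot is proportional to a product,
over the blocks, of log-concave functions of the number of plus spins. So a
slot that is not heaviest at its level can be made heavier by moving one plus
spin from one block to another. Start at any slot $S_0$ of level $m$ and climb
in this way to a heaviest slot. Then flip one spin towards $m'$, climb again,
and continue until a heaviest slot of level $m'$ is reached. By assumption,
this last slot meets $B'$.

A single flip changes the mass of a slot by a factor $e^{o(N)}$, because
$\max_x|h_x|=o(N)$. By \eqref{eq:ldp}, every slot on the way has mass at least
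$\mu(S_0)\exp(-N[\widehat F-F(m)]-o(N))$. Apply Lemma~\ref{lem:chain} to $S_0$
followed by the unions of consecutive slots. Finally sum over $S_0$ and let
$\gamma\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rfcw}}

Write $A=A_\delta$. Every path from $A$ to $B$ meets one of at most two levels
of $m_N$ at which $F\ge F(m^*)+\Gamma-o(1)$. By \eqref{eq:ldp} and
\eqref{eq:mass}, $\capa(A,B)/\mu(A)\le e^{-\Gamma N+o(N)}$. By \eqref{eq:dn},
$A$ is $n$-small if $\delta$ is small. So \eqref{eq:strong} holds with
$\alpha\le e^{-(\Gamma-\gamma/2)N}$, which proves the first assertion. Also
$\nu(G1)\ge e^{\Gamma N-o(N)}$ by \eqref{eq:green}.

We next bound $\rho=\nu(G\one_{A^c})/\nu(G1)$. Take a small $r$ as in
\eqref{eq:conc}. Choose $c_1>0$ such that $F$ exceeds $F(m^*)+c_1$ at
$m^*\pm r$ and at all other local minima in $I$. Let
\[
U=\{m\in I:\ |m-m^*|>r,\ F(m)\le F(m^*)+c_1\}.
\]
By \eqref{eq:ldp}--\eqref{eq:mass}, the set
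$\{m_N\in I\setminus U\}\setminus A$ has exponentially smaller mass than $A$.
By \eqref{eq:green}, its contribution to $\rho$ is exponentially small. A
descent of $F$ from $m\in U$ cannot end at a local minimum in $I$, so it
reaches $\partial I$. By Lemma~\ref{lem:level} with $B'=B$, the mean time
spent in $\{m_N\in U\}$ is at most $e^{o(N)}$. Hence $\rho$ is exponentially
small.

Now \eqref{eq:green} and \eqref{eq:strong} give the formula for $\E_\s\tau_B$
in terms of the capacity. Lemma~\ref{lem:level}, applied to the levels within
$2\delta$ of $m^*$, gives $G\one_A\le e^{\Gamma N+o(N)}$, and so
$\E_\s\tau_B=e^{\Gamma N+o(N)}$. Since tail probabilities are monotone and
$e^{-t}$ is $1$-Lipschitz, $\sup D_\s\le(2\int D_\s)^{1/2}$. The bound
$e^{-cN}$ therefore follows from the first estimate in \eqref{eq:exp}.

Suppose finally that $m^*$ is the only local minimum in $I$. Let $A'$ be the
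union of the slots of $\cP^{\delta/8}$ that meet $A_{\delta/2}$. Then
$A_{\delta/2}\subset A'\subset A$, and $B'=A'\cup B$ is mesoscopic for a
suitable $n_0$. By \eqref{eq:ldp}--\eqref{eq:mass}, the value $m'$ closest to
$m^*$ satisfies the hypothesis of Lemma~\ref{lem:level}. So do all values
outside $I$. From every $m\in I$, the function $F$ descends to $m^*$ or to
$\partial I$. Hence $\max_\xi\E_\xi\tau_{A\cup B}\le e^{o(N)}$ and
$\theta\le e^{-\Gamma N+o(N)}$. The second estimate in \eqref{eq:exp}
completes the proof. \qed

\section{Optimality}\label{sec:opt}

In both examples all $\cP_j$ are trivial, $M=\sum_x\s_x$, and $A=\{M=0\}$. We
split $\Lambda$ into two halves $\Lambda_1$ and $\Lambda_2$.

\subsection{Proof of Theorem~\ref{thm:opt}(i)}

Let $B=\{M=-N\}$ and $\mu\propto e^{U(M)}$, where $U$ interpolates linearly
between the values
\[
U(-N)=\log\tbinom N{N/2}-CN,\qquad U(0)=0,\qquad U(N/2)=-N/2,\qquad U(N)=2N .
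\]
Then $\mu(B)/\mu(A)=e^{-CN}$. Also $\mu(M\ge N/2)\ge1/2$, because
$e^{2N}\ge4^N$. Fix $\epsilon\in(0,1/2)$. Take the heat-bath rates for $\mu$,
and multiply $c_x(\s)$ by $1-\epsilon$ if $x\in\Lambda_2$ and both $M(\s)$ and
$M(\s^x)$ lie in $[0,N/2]$. This chain is reversible, and its rates are
bounded away from $0$ and $1$ uniformly in $\epsilon$ and $N$. It satisfies
(A.2), and it satisfies (A.1) with error $2\epsilon$. Below, $c$ denotes
positive constants.

\medskip\noindent\textsc{Step 1. Reduction to one excursion.}
Below level $0$, the process $M$ is a birth and death chain. So
$q=\PP_\s(\tau_B<\tau_A)$ does not depend on $\s\in A$. The masses of the
levels in $[-N,0]$ form a log-concave sequence, so each is at least $\mu(B)$.
The series law for conductances gives
\[
cN^{-1}e^{-CN}\le q\le e^{-CN}.
\]
In particular (R) holds. On $A$, let $u=\E_\cdot\tau_B$ and
$g=\E_\cdot\tau_{A\cup B}$. Then $u=g+\mathcal Ku$, where $\mathcal K$ is a
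symmetric nonnegative matrix with row sums $1-q$. Hence
$\mu_A(u)=\mu_A(g)/q$ and $\osc_Ag\le2\osc_Au$. Kac's formula gives
$\mu_A(g)\le1/\mu(A)$, and therefore
\begin{equation}\label{eq:lower}
\frac{\max_Au}{\min_Au}-1\ge\frac q2\bigl(\mu(A)\max_Ag-1\bigr).
\end{equation}

\medskip\noindent\textsc{Step 2. The entrance law.}
Start the chain from $\mu(\cdot\mid M\ge N/2)$. By symmetry, its first
position on the level $N/2$ is uniform. In the strip $0<M<N/2$ it moves as a
system of independent spins with equilibrium mean $-\vartheta$, where
$\vartheta=\tanh1$, and the drift of $M$ is at most $-1/4$. So, with
probability at least $c$, the chain steps down and reaches $A$ without
returning to the level $N/2$.

For the independent spins, the mean spins of the two halves at time $sN$
converge in probability, locally uniformly in $s$, to
\[
y_1(s)=-\vartheta+(\tfrac12+\vartheta)e^{-s},\qquad
y_2(s)=-\vartheta+(\tfrac12+\vartheta)e^{-(1-\epsilon)s}.
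\]
The sum $y_1+y_2$ is strictly decreasing and vanishes at some $s_0>0$, and
$y_2(s_0)>0$. Let $A'$ be the part of $A$ on which the mean spin of
$\Lambda_2$ is at least $y_2(s_0)/2$. For large $N$, the chain enters $A$
through $A'$ with probability at least $c$. On the other hand,
$\mu(A')\le e^{-c(\epsilon)N}\mu(A)$ for some $c(\epsilon)>0$. By
reversibility,
\[
\sum_{\s\in A'}\mu(\s)g(\s)
\ge\sum_{\xi:\,M(\xi)\ge N/2}\mu(\xi)\PP_\xi(X_{\tau_A}\in A')\ge c .
\]
Thus $\mu(A)\max_Ag\ge ce^{c(\epsilon)N}$. It follows that the right side of
\eqref{eq:lower} is at least $e^{-CN+c(\epsilon)N/2}$ for
$N\ge N_0(\epsilon)$.

Now let $\epsilon=\epsilon_N$ tend to zero so slowly that
$N\ge N_0(\epsilon_N)$ and $c(\epsilon_N)N/2\ge r_N$ for large $N$. Then
(A.1) holds for every $j$, and the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:opt}(ii)}

Let $\chi=\one_{\Lambda_1}-\one_{\Lambda_2}$ and $Y=\sum_x\chi_x\s_x$, and let
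$B=\{|M|\ge N/100\}$. Write $\bar\chi_s$ for the average of $\chi$ over
$\{x:\s_x=s\}$. Consider first the rates
\[
\tfrac12-\tfrac18\operatorname{sgn}(Y)\,\s_x(\chi_x-\bar\chi_{\s_x})
\in[\tfrac14,\tfrac34].
\]
Under these rates, $M$ is exactly a lazy Ehrenfest chain. We define $c_x$ by
multiplying them by $1-N^{-1/2}$ when $Y>0$ and the flip increases $|M|$. Then
(L) holds. Comparison of $|M|$ with the Ehrenfest chain gives (R) with
$C=10^{-5}$.

Started from $-\chi\in A$, the process $|M|/2$ follows the unmodified birth
and death chain until $Y$ vanishes. Started from $\chi\in A$, it follows the
slowed one. Let $T_-$ and $T_+$ be the mean times that these two chains need
to go from $0$ to $l=\lceil N/200\rceil$. In terms of the invariant weights
$w_i$ and the upward probabilities $p_i$ of the unmodified chain,
\[
T_-=\sum_{0\le i\le j<l}\frac{w_i}{w_jp_j},\qquad
T_+=\sum_{0\le i\le j<l}\frac{w_i}{w_jp_j}(1-N^{-1/2})^{-(j-i+1)}.
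\]
By Stirling's formula, the terms with $j-i\le l/2$ form a vanishing fraction
of $T_-$, and $T_+\le e^{N/10^4}$ for large $N$. In particular
$T_+/T_-\to\infty$. Comparison with the slowed chain also gives
$\E_\xi\tau_B\le T_+$ for all $\xi\notin B$.

It remains to see that $Y$ is unlikely to vanish before $\tau_B$. Put
$y=|Y|/N$ and $m=M/N$. Outside $B$, and for $Y\ne0$, the drift of $|Y|$ equals
\[
-y+\frac14\Bigl(1-\frac{y^2}{1-m^2}\Bigr)+O(N^{-1/2}).
\]
This exceeds $1/8$ when $y\le1/10$. So $e^{-|Y|/100}$ has negative drift for
$0<y\le1/10$, and drift at most $e^{-N/1000}$ for $y>1/10$. By optional
stopping, the probability under $\PP_{\pm\chi}$ that $Y$ vanishes before
$\tau_B$ is at most $e^{-N/1000}(1+T_+)$. Consequently
\[
|\E_{\pm\chi}\tau_B-T_\pm|\le e^{-N/1000}(1+T_+)T_+\to0,
\]
and $\E_\chi\tau_B/\E_{-\chi}\tau_B\to\infty$. \qed

\end{document}
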